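\documentclass[11pt]{article}

\usepackage{hyperref,fullpage,amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{Fact}{Fact}

\newcommand\h{\mathcal{H}}
\newcommand\mcS{\mathcal{S}}
\newcommand\mcC{\mathcal{C}}
\newcommand\ket[1]{| #1 \rangle}
\newcommand\bra[1]{\langle #1 |}
\newcommand\qip[2]{\langle #1 | #2 \rangle}
\newcommand\Q{\mathsf{Q}}
\newcommand\qcorr{\mathsf{QCorr}}
\newcommand\F{\mathsf{F}}
\newcommand\rank{\mathtt{rank}}
\newcommand\prank{\mathtt{rank}_{\mathtt{psd}}}
\newcommand\osr{\mathtt{osr}}
\newcommand\tr{\mathtt{tr}}
\newcommand\vect{\mathsf{vec}}

\begin{document}

\title{\bf Rank characterizations of the correlation complexity\\ of mixed states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jain, Shi, Wei and Zhang showed that the cost of generating a bipartite pure state is given by an ordinary matrix rank, while a classical distribution requires the psd-rank. We extend the ordinary rank to mixed states. Let $\rho$ have operator Schmidt rank $r$. When $\rho$ is within a universal constant factor of the product of its marginals, we show that generating $\rho^{\otimes n}$ exactly costs $\frac n2\log_2 r+O(\log n)$ qubits, the same rate as for a pure state. For distributions in this class, the asymptotic psd-rank is therefore exactly the square root of the rank. A single copy can be exponentially more expensive than this rate, and two copies can cost only $1+o(1)$ times as much as one. When $\rho$ is arbitrary, we show that $O(\sqrt{r/\epsilon}\,\log r)$ qubits generate it with fidelity $1-\epsilon$, whatever its dimension. We also extend the many-copy formula, and the characterization of approximating a pure state, to any number of parties.
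\end{abstract}

\section{Introduction}
In \cite{JSWZ12}, Jain, Shi, Wei and Zhang considered the following task, introduced in \cite{Zha12}. Alice and Bob receive the two parts of a seed state and must turn it into a target state $\rho$ without communicating. The \emph{quantum correlation complexity} $\Q(\rho)$ is half the number of qubits in the smallest seed that suffices. It equals the number of qubits they would have to exchange if they had no seed. Its approximate version $\Q_\epsilon(\rho)$ is the least $\Q(\rho')$ over states $\rho'$ with fidelity $\F(\rho,\rho')\geq 1-\epsilon$. For a pure state $\psi$ with amplitude matrix $A$, and for a classical distribution $P$, it is shown in \cite{JSWZ12} that
\begin{equation}\label{eq:jswz}
\Q_\epsilon(\psi)=\lceil\log\rank_{2\epsilon-\epsilon^2}(A)\rceil
\qquad\text{and}\qquad
\Q(P)=\lceil\log\prank(P)\rceil .
\end{equation}
Here $\log$ is to base $2$, $\rank_\eta(A)$ is the least rank of a matrix $B$ with $\|A-B\|_2^2\leq\eta$, and $\prank$ is the psd-rank. A formula like the second one is given there for general mixed states.

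Both formulas are exact, but only the first can be evaluated by linear algebra. The psd-rank is NP-hard to compute \cite{Shi17}, and it is not bounded by any function of the rank \cite{GPT13,DSPC13}. The ordinary rank of a mixed state is its \emph{operator Schmidt rank} $\osr(\rho)$, the least $r$ such that $\rho=\sum_{i=1}^rA_i\otimes B_i$ for some operators $A_i,B_i$. For a distribution this is $\rank(P)$, and for a pure state it is $\rank(A)^2$. It is well known that
\begin{equation}\label{eq:rankbound}
\Q(\rho)\geq\tfrac12\log\osr(\rho),
\end{equation}
and pure states attain this bound up to rounding. We ask how far the rank also governs the complexity of mixed states.

We consider $k$ parties as well. Following \cite{JWYZ14}, $\qcorr(\rho)$ then denotes the least \emph{total} number of qubits in a seed, and $\qcorr_\epsilon$ is its approximate version. For two parties, $\qcorr=2\Q$.

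\subsection*{Our results}
Our main result concerns the exact generation of many copies. It uses the following measure of how far a state is from being uncorrelated.
\begin{Def}
Let $\rho$ be a $k$-partite state with marginals $\rho_1,\ldots,\rho_k$. Define $\kappa(\rho)$ to be the least ratio $b/a$ over $a,b>0$ with
\[
a\cdot\rho_1\otimes\cdots\otimes\rho_k\;\preceq\;\rho\;\preceq\; b\cdot\rho_1\otimes\cdots\otimes\rho_k ,
\]
and $\infty$ if there are no such $a,b$. For $k=2$, define $\Q^\infty(\rho)=\lim_{n\to\infty}\Q(\rho^{\otimes n})/n$.
\end{Def}
The limit exists by subadditivity, and $\kappa(\rho)$ is finite for every state of full rank.

\begin{Thm}\label{res:many}
Let $\rho$ be a bipartite state with local dimensions at most $d$. Let $r=\osr(\rho)$ and $\kappa=\kappa(\rho)$.
\begin{enumerate}
\item If $\kappa\leq1.08$, then for every $n\geq1$,
\[
\frac n2\log r\;\leq\;\Q(\rho^{\otimes n})\;\leq\;\Big(\frac n2+2\Big)\log r+\log(nd)+9 .
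\]
In particular $\Q^\infty(\rho)=\frac12\log r$.
\item If $\kappa<\infty$, then $\frac12\log r\leq\Q^\infty(\rho)\leq\big(1+\kappa\ln(2\kappa+2)\big)\log r$.
\end{enumerate}
\end{Thm}
The constant $1.08$ depends on neither the dimension nor the rank. So the pure-state formula holds, per copy, throughout a fixed multiplicative neighbourhood of the product states. For a distribution $P$ with $\kappa(P)\leq1.08$, it reads
\[
\lim_{n\to\infty}\prank(P^{\otimes n})^{1/n}=\sqrt{\rank(P)} .
\]
The closest earlier result that we know is due to Lee, Wei and de Wolf \cite{LWW14}. They showed that \eqref{eq:rankbound} is nearly tight for some specific matrices, such as inner product. They also found $2\times2$ matrices with $\prank(P)=2$ and $\prank(P\otimes P)\leq3$, which gives $\Q^\infty(P)\leq\frac12\log3$ for those matrices.

The same proof gives the exact rate for $k$ parties (Theorem~\ref{thm:many}). For comparison, the one-copy bounds of \cite{JWYZ14} on $k$-party distributions differ by a factor of $2k-2$.

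Our second result shows that the states in Theorem~\ref{res:many} can be hard to generate once.
\begin{Thm}\label{res:one}
For every sufficiently large $m$ there is a distribution $P$ on $\{0,1\}^m\times\{0,1\}^m$, with $\kappa(P)\leq1.08$ and $\rank(P)=O(m)$, such that
\[
\Q(P)\geq\frac m4-O(\log m)\qquad\text{and}\qquad\Q(P^{\otimes n})\leq m+O(n\log m)\quad\text{for all }n\geq1 .
\]
Moreover, for every integer $t\geq2$ and every $\gamma>0$, there are distributions $P'$ with $\Q(P')$ arbitrarily large and $\Q(P'^{\otimes t})\leq(1+\gamma)\Q(P')$.
\end{Thm}
Since $t$ copies never cost less than one, the factor $1+\gamma$ cannot be lowered below $1$. Strict non-additivity was recently proved for entropic versions of $\Q$, namely the R\'enyi entanglement of purification of order below one \cite{NK26} and the entanglement of purification itself \cite{KG26}. Theorem~\ref{res:one} shows that at order zero the violation is as large as it can be; it makes no claim about the other orders. Yue and Chitambar \cite{YC18} found a similar collapse for the zero-error entanglement cost. In their model classical communication is free, so distributions cost nothing.

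Next we allow an error, and drop every assumption on the state. Let $\osr_\epsilon(\rho)$ be the least $\osr(\rho')$ over states $\rho'$ with $\F(\rho,\rho')\geq1-\epsilon$.
\begin{Thm}\label{res:approx}
Let $\rho$ be any bipartite state and let $0<\epsilon<1$. With $r=\osr(\rho)$,
\[
\Q_\epsilon(\rho)\leq\big(\sqrt{r/\epsilon}+3\big)\log r .
\]
With $s=\osr_\epsilon(\rho)$, we have $\Q_\epsilon(\rho)\geq\frac12\log s$ and $\Q_{4\epsilon}(\rho)\leq(\sqrt{s/\epsilon}+3)\log s$.
\end{Thm}
Thus an approximate rank bounds the approximate complexity of every mixed state from both sides, with no dependence on the dimension. The earlier approximate purifications of \cite{DSPC13} have errors that depend on the spectrum of $\rho$, and the trace-norm bounds of \cite{DKN20} depend on the dimension.

Finally we extend the first formula in \eqref{eq:jswz} to $k$ parties. Let $\qcorr^{pure}_\epsilon$ be the variant of $\qcorr_\epsilon$ in which the output must be pure. It is shown in \cite{JWYZ14} that $\frac{k}{2k-2}\qcorr^{pure}_{k\epsilon}(\psi)\leq\qcorr_\epsilon(\psi)\leq\qcorr^{pure}_\epsilon(\psi)$. A short argument closes this gap. Below, $r_j(\ket T)$ is the Schmidt rank of a vector $\ket T$ between party $j$ and the others.
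\begin{Thm}\label{res:pure}
Let $\psi=\ket\psi\bra\psi$ be a $k$-partite pure state and let $0<\epsilon<1$. Then
\[
\qcorr_\epsilon(\psi)=\qcorr^{pure}_\epsilon(\psi)=\min\Big\{\sum_{j=1}^k\lceil\log r_j(\ket T)\rceil~\Big|~\|\ket\psi-\ket T\|^2\leq2\epsilon-\epsilon^2\Big\}.
\]
\end{Thm}

Two gaps remain. The constant $1.08$ in Theorem~\ref{res:many} cannot be raised above $1+\sqrt2$, and we have not determined its best value. We also do not know whether $\sqrt r$ in Theorem~\ref{res:approx} can be replaced by a power of $\log r$.

Section~\ref{sec:pre} fixes notation and gives the basic bounds on seeds. Theorem~\ref{res:many} is proved in Section~\ref{sec:many} and Theorem~\ref{res:one} in Section~\ref{sec:one}. Section~\ref{sec:approx} contains the proofs of Theorems~\ref{res:approx} and~\ref{res:pure}.

\section{Preliminaries}\label{sec:pre}

\subsection*{Matrix theory}
All spaces are finite-dimensional, and $[n]=\{1,\ldots,n\}$. We write $L(\h)$ for the operators on $\h$, and $\|\cdot\|$, $\|\cdot\|_1$, $\|\cdot\|_2$ for the operator, trace and Frobenius norms. The psd-rank of a nonnegative matrix $M$ is the least $s$ for which $M(i,j)=\tr(A_iB_j)$ with complex $s\times s$ matrices $A_i,B_j\succeq0$.

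Let $T\in V_1\otimes\cdots\otimes V_k$. Its $j$-th \emph{local space} $U_j\subseteq V_j$ is spanned by the contractions of $T$ with linear functionals on the other factors. We have $T\in U_1\otimes\cdots\otimes U_k$. The \emph{local rank} $r_j(T)=\dim U_j$ is the rank of $T$ viewed as a matrix with the $j$-th factor on one side. Local ranks multiply under tensor products, and do not increase when linear maps are applied to the individual factors. For a state $\rho$ we take $V_j=L(\h_j)$, so that $r_1(\rho)=r_2(\rho)=\osr(\rho)$ when $k=2$.

The next fact is the usual construction of an Auerbach basis. It follows from Cramer's rule, by choosing a basis that maximizes the absolute value of the determinant.
\begin{Fact}\label{fact:basis}
Every compact subset $X$ of a real vector space contains a basis of its span in which all elements of $X$ have all coordinates in $[-1,1]$.
\end{Fact}
We also need to approximate the square root.
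\begin{Fact}\label{fact:sqrt}
For every integer $D\geq1$ there is a real polynomial $q$ of degree at most $D$ with $|q(z)-\sqrt z|\leq1/D$ for all $z\in[0,1]$.
\end{Fact}
To see this, put $z=\cos^2\theta$ and keep the terms $l\leq D$ of $|\cos\theta|=\frac2\pi+\frac4\pi\sum_{l\geq1}\frac{(-1)^{l+1}}{4l^2-1}\cos2l\theta$. The error is at most $\frac{2}{\pi(2D+1)}$.

\subsection*{Quantum computing}
The fidelity is $\F(\rho,\rho')=\|\sqrt\rho\sqrt{\rho'}\|_1$. We use Uhlmann's theorem and the triangle inequality for the Bures distance in the following form.
\begin{Fact}\label{fact:fid}
If $\rho=MM^\dag$ and $\rho'=M'M'^\dag$ are states, then $\F(\rho,\rho')\geq|\tr(M^\dag M')|$. The function $\sqrt{1-\F}$ is a metric on states.
\end{Fact}
The following lemma is a variant of the description of $\Q$ by purifications in \cite{JSWZ12}. We allow a mixed seed, which matters when $k>2$.
\begin{Lem}\label{lem:seed}
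Let $\rho$ be a state on $\h_1\otimes\cdots\otimes\h_k$.
\begin{enumerate}
\item Let $W_j\subseteq L(\h_j)$ be subspaces. If $\rho=\sum_lM_lM_l^\dag$ with every $M_l\in W_1\otimes\cdots\otimes W_k$, then $\qcorr(\rho)\leq\sum_j\lceil\log\dim W_j\rceil$.
\item For every $n\geq1$, $\qcorr(\rho^{\otimes n})\geq\frac n2\sum_j\log r_j(\rho)$.
\end{enumerate}
\end{Lem}
\begin{proof}
For the first part, identify $L(\h_j)$ with $\h_j\otimes\h_j'$ by the linear map $\vect$ that sends $\ket x\bra y$ to $\ket x\ket y$ for basis vectors $\ket x,\ket y$. Let $\sigma=\sum_l\vect(M_l)\vect(M_l)^\dag$. Tracing out all the $\h_j'$ from $\sigma$ leaves $\sum_lM_lM_l^\dag=\rho$. Since $\sigma$ is supported on $\bigotimes_j\vect(W_j)$, party $j$ can hold its share in $\lceil\log\dim W_j\rceil$ qubits, embed it in $\h_j\otimes\h_j'$, and discard $\h_j'$.

For the second part, suppose that party $j$ holds $q_j$ qubits of a seed $\sigma$ for $\rho^{\otimes n}$. Local operations are linear maps on the individual factors, so $r_j(\rho)^n=r_j(\rho^{\otimes n})\leq r_j(\sigma)\leq4^{q_j}$.
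\end{proof}

\section{Correlation complexity of many copies of a state}\label{sec:many}
This section proves Theorem~\ref{res:many}. After a local change of basis, $\rho^{\otimes n}$ becomes $\prod_i(I+\delta H_i)$, where the $H_i$ commute and have norm at most $1$. We write the corresponding polynomial as a sum of squares, some of them multiplied by a single factor $1-h_i^2$. Such a factor is expensive, but its cost is paid once and not $n$ times. The bulk of the polynomial is covered by squares of low degree. The small remainder is removed exactly, by squares whose monomials have low degree or involve only half of the copies.

Certificates of this shape go back to Putinar \cite{Put93}, and their use for psd factorizations and purifications to \cite{GPT13,DSPC13}. Splitting the coordinates into two halves also underlies the inner product protocol of \cite{LWW14}. What we need is a certificate for the $n$-fold product with very few monomials.

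Fix integers $n,D\geq1$. For a vector $\alpha$ of $n$ nonnegative integers, write $|\alpha|=\sum_i\alpha_i$ and $h^\alpha=\prod_ih_i^{\alpha_i}$.
\begin{Def}
Let $\mcS$ consist of all $\alpha$ with $|\alpha|\leq D$, together with all $\alpha\in\{0,1\}^n$ whose support lies in $[\lceil n/2\rceil]$ or in its complement. Let $\mcC$ be the set of finite sums of polynomials of the forms
\[
p^2\qquad\text{and}\qquad(1-h_i^2)\,p^2\quad(i\in[n]),
\]
where $p$ is a real linear combination of the monomials $h^\alpha$ with $\alpha\in\mcS$.
\end{Def}
The set $\mcS$ is closed under decreasing a coordinate, and $\mcC$ is a convex cone that contains the nonnegative constants. For a power series $f=\sum_\alpha c_\alpha h^\alpha$ and $t\geq1$, let $|f|_t=\sum_\alpha|c_\alpha|t^{|\alpha|}$. This norm is submultiplicative. We first show how to absorb a small remainder.

\begin{Lem}\label{lem:absorb}
Let $R$ be a real polynomial in which every monomial is multilinear or has degree at most $2D$. If $c\geq|R|_1$, then $c+R\in\mcC$.
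\end{Lem}
\begin{proof}
Let $\alpha\in\mcS$. Choose a chain $0=\gamma_0,\gamma_1,\ldots,\gamma_{|\alpha|}=\alpha$ in which $\gamma_{l+1}$ is obtained from $\gamma_l$ by adding $1$ to some coordinate $i_l$. Every $\gamma_l$ is in $\mcS$, so
\[
1-h^{2\alpha}=\sum_{l<|\alpha|}(1-h_{i_l}^2)(h^{\gamma_l})^2\in\mcC .
\]
Hence for all $\alpha,\beta\in\mcS$,
\[
1\pm h^{\alpha+\beta}=\tfrac12(h^\alpha\pm h^\beta)^2+\tfrac12(1-h^{2\alpha})+\tfrac12(1-h^{2\beta})\in\mcC .
\]
Every exponent occurring in $R=\sum_\gamma c_\gamma h^\gamma$ has the form $\alpha+\beta$ with $\alpha,\beta\in\mcS$. A multilinear one splits into its two halves, and any other splits into two parts of degree at most $D$. Therefore
\[
c+R=(c-|R|_1)+\sum_\gamma|c_\gamma|\big(1+\mathrm{sign}(c_\gamma)h^\gamma\big)\in\mcC.\qedhere
\]
\end{proof}

Now we construct the certificate. For $0\leq z\leq1$ let
\[
a(z)=2-\sqrt{1-z}=\sum_{l\geq0}\left|\binom{1/2}{l}\right|z^l .
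\]
\begin{Lem}\label{lem:cert}
Let $0<\delta<1$ and $1\leq t\leq1/\delta$. If
\begin{equation}\label{eq:cond}
4\left(\frac{a(\delta)\,a(\delta t)}{1-\delta}\right)^n\leq t^D,
\end{equation}
then $\prod_{i=1}^n(1+\delta h_i)\in\mcC$.
\end{Lem}
\begin{proof}
For $0\leq i\leq n$, let $f_i=\prod_{l\leq i}(1+\delta h_l)$, and let $u_i$ be the power series $\prod_{l\leq i}\sqrt{1+\delta h_l}$. Then $u_i^2=f_i$, $|u_i|_1\leq a(\delta)^n$ and $|u_i|_t\leq a(\delta t)^n$. Let $g_i$ be the sum of the terms of $u_i$ of degree less than $D$. Since $|u_i-g_i|_1\leq t^{-D}|u_i|_t$, condition \eqref{eq:cond} gives
\begin{equation}\label{eq:error}
|f_i-g_i^2|_1\leq|u_i+g_i|_1\cdot|u_i-g_i|_1\leq2a(\delta)^na(\delta t)^nt^{-D}\leq\tfrac12(1-\delta)^n .
\end{equation}

We have $f_i-(1-\delta)f_{i-1}=\delta(1+h_i)f_{i-1}$. Multiplying by $(1-\delta)^{n-i}$ and summing over $i$,
\begin{align}
f_n&=(1-\delta)^n+\delta\sum_{i=1}^n(1-\delta)^{n-i}(1+h_i)f_{i-1}\nonumber\\
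&=\big[(1-\delta)^n+R\big]+\delta\sum_{i=1}^n(1-\delta)^{n-i}(1+h_i)g_{i-1}^2,\label{eq:split}
\end{align}
where
\[
R=\delta\sum_{i=1}^n(1-\delta)^{n-i}(1+h_i)(f_{i-1}-g_{i-1}^2).
\]
Since $\delta\sum_i(1-\delta)^{n-i}\leq1$ and $|1+h_i|_1=2$, Eq.~\eqref{eq:error} gives $|R|_1\leq(1-\delta)^n$. The polynomial $(1+h_i)f_{i-1}$ is multilinear, and $(1+h_i)g_{i-1}^2$ has degree less than $2D$. So the bracket in \eqref{eq:split} lies in $\mcC$ by Lemma~\ref{lem:absorb}. The other terms lie in $\mcC$ because
\[
(1+h_i)g_{i-1}^2=\tfrac12\big((1+h_i)g_{i-1}\big)^2+\tfrac12(1-h_i^2)g_{i-1}^2
\]
and $(1+h_i)g_{i-1}$ has degree at most $D$.
\end{proof}

The next lemma turns a certificate into a seed. For an integer $r\geq1$, let $w(r)=\sum_{\alpha\in\mcS}(r-1)^{|\alpha|}$, with $0^0=1$. Then $w(1)=1$. By the binomial theorem, each of the two halves in the definition of $\mcS$ contributes at most $r^{\lceil n/2\rceil}$. Hence
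\begin{equation}\label{eq:weight}
w(r)\leq2r^{\lceil n/2\rceil}+\binom{n+D}{D}(r-1)^D\qquad(r\geq2).
\end{equation}

\begin{Lem}\label{lem:protocol}
Let $0<\delta<1$ and suppose that $\prod_{i=1}^n(1+\delta h_i)\in\mcC$. Let $\rho$ be a $k$-partite state with local dimensions at most $d$, local ranks $r_j=r_j(\rho)$, and $\kappa(\rho)\leq\frac{1+\delta}{1-\delta}$. Then
\[
\qcorr(\rho^{\otimes n})\leq\sum_{j=1}^k\big\lceil\log\big((1+nd)\,w(r_j)\big)\big\rceil .
\]
\end{Lem}
\begin{proof}
Restrict each $\h_j$ to the support of $\rho_j$. Let $G=\bigotimes_j\rho_j^{1/2}$ and $K=G^{-1}\rho\,G^{-1}$. The ratio of the largest to the smallest eigenvalue of $K$ is $\kappa(\rho)$. So $K=c(I+\delta H)$ for some $c>0$ and some Hermitian $H$ with $\|H\|\leq1$. Writing $H_i$ for $H$ acting on the $i$-th copy, we get
\begin{equation}\label{eq:power}
\rho^{\otimes n}=c^n\,G^{\otimes n}\prod_{i=1}^n(I+\delta H_i)\;G^{\otimes n}.
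\end{equation}

We first locate the polynomials in $H_1,\ldots,H_n$. The $j$-th local space of $\rho$ contains $\rho_j$, since the trace is a linear functional. Hence the $j$-th local space $U_j$ of $K$, which has dimension $r_j$, contains the identity. It follows that $H\in\bigotimes_jU_j$. Write $U_j=\mathbb CI\oplus Z_j$. Let $Z_j^l$ be the span of all products of $l$ elements of $Z_j$, with $Z_j^0=\mathbb CI$. Then $\dim Z_j^l\leq(r_j-1)^l$ and $H^l\in\bigotimes_j(Z_j^0+\cdots+Z_j^l)$. Define
\[
V_j=\sum_{\alpha\in\mcS}Z_j^{\alpha_1}\otimes\cdots\otimes Z_j^{\alpha_n}\subseteq L(\h_j^{\otimes n}),
\]
so that $\dim V_j\leq w(r_j)$. Let $p$ be a real polynomial with exponents in $\mcS$, and write $\hat p=p(H_1,\ldots,H_n)$. The $H_i$ commute, so $\hat p$ is Hermitian. As $\mcS$ is closed under decreasing coordinates, $\hat p\in\bigotimes_jV_j$.

Next we treat the multipliers. Since $I-H^2\succeq0$, we can write $I-H^2=\sum_v\ket v\bra v$ for finitely many vectors $\ket v$. Fix a unit vector $\ket{0_j}\in\h_j$ for each $j$, and let $E_v=\ket v\bra{0_1\cdots0_k}$. Then $I-H^2=\sum_vE_vE_v^\dag$. Each $E_v$ lies in $\bigotimes_j\mathcal E_j$, where $\mathcal E_j=\{\ket x\bra{0_j}:\ket x\in\h_j\}$ has dimension at most $d$. A superscript $(i)$ will denote action on the $i$-th copy.

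Substitute $H_i$ for $h_i$ in the certificate, and insert the result in \eqref{eq:power}. A term $p^2$ contributes $MM^\dag$, and a term $(1-h_i^2)p^2$ contributes $\sum_vM_vM_v^\dag$, where
\[
M=c^{n/2}G^{\otimes n}\hat p\qquad\text{and}\qquad M_v=c^{n/2}G^{\otimes n}\hat p\,E_v^{(i)} .
\]
All these operators lie in $\bigotimes_jW_j$, where
\[
W_j=(\rho_j^{1/2})^{\otimes n}\Big(V_j+\sum_{i=1}^n\mathrm{span}\big(V_j\,\mathcal E_j^{(i)}\big)\Big).
\]
We have $\dim W_j\leq(1+nd)w(r_j)$, and Lemma~\ref{lem:seed} finishes the proof.
\end{proof}

It remains to choose the parameters. Theorem~\ref{res:many} is the case $k=2$ of the next theorem, together with $\Q=\qcorr/2$.
\begin{Thm}\label{thm:many}
Let $\rho$ be a $k$-partite state with local dimensions at most $d$. Let $\kappa=\kappa(\rho)$ and $\Lambda=\sum_j\log r_j(\rho)$. Then $\qcorr(\rho^{\otimes n})\geq\frac n2\Lambda$ for all $n$, and the following hold.
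\begin{enumerate}
\item If $\kappa\leq1.08$, then $\qcorr(\rho^{\otimes n})\leq(\frac n2+2)\Lambda+k(\log(nd)+9)$ for all $n$.
\item If $\kappa<\infty$, then $\lim_n\qcorr(\rho^{\otimes n})/n\leq(1+\kappa\ln(2\kappa+2))\Lambda$.
\end{enumerate}
\end{Thm}
\begin{proof}
The lower bound is in Lemma~\ref{lem:seed}.

For the first upper bound take $\delta=1/26$, so that $\frac{1+\delta}{1-\delta}=1.08$. Take $t=4$ and $D=\lceil n/10\rceil+1$. We have
\[
\frac{a(1/26)\,a(4/26)}{25/26}<1.0195\cdot1.0802\cdot1.04<1.146<4^{1/10},
\]
so \eqref{eq:cond} holds. We now bound $w(r)$ for $r\geq2$. The binomial theorem gives $\binom{n+D}{D}(\frac1{11})^D(\frac{10}{11})^n\leq1$. Also $D\leq\frac n{10}+2$, $11\cdot1.1^{10}<32$ and $32(r-1)\leq r^5$. Therefore
\[
\binom{n+D}{D}(r-1)^D\leq1.1^n\big(11(r-1)\big)^{n/10+2}\leq121r^2\big(32(r-1)\big)^{n/10}\leq121\,r^{n/2+2}.
\]
By \eqref{eq:weight}, $(1+nd)w(r)\leq256\,nd\,r^{n/2+2}$, and this is also true for $r=1$. Now apply Lemmas~\ref{lem:cert} and~\ref{lem:protocol}.

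For the second upper bound we may assume $\kappa>1$. Take $\delta=\frac{\kappa-1}{\kappa+1}$ and $t=1/\delta$. Since $a(z)\leq2$ and $4\leq2\kappa+2$, the left side of \eqref{eq:cond} is at most $(2\kappa+2)^{n+1}$. Since $\ln t\geq2/\kappa$, condition \eqref{eq:cond} holds with
\[
D=\Big\lceil(n+1)\frac\kappa2\ln(2\kappa+2)\Big\rceil .
\]
For $r\geq2$ we have $\binom{n+D}{D}(r-1)^D\leq2^n(2r-2)^D\leq r^{n+2D}$. Thus $w(r)\leq3r^{n+2D}$ for all $r\geq1$. Apply Lemmas~\ref{lem:cert} and~\ref{lem:protocol}, divide by $n$, and let $n\to\infty$.
\end{proof}

The exact formula does need a bound on $\kappa$. Let $P(x,y)=(1+\delta xy)/4$ for $x,y\in\{-1,1\}$ and $0<\delta<1$. Then $\rank(P)=2$ and $\kappa(P)=\frac{1+\delta}{1-\delta}$. It is proved in \cite{LWW14} that $\prank(M)\geq\sum_x\max_yM(x,y)$ for every column-stochastic matrix $M$. Taking $M=(2P)^{\otimes n}$ gives $\Q^\infty(P)\geq\log(1+\delta)$. This exceeds $\frac12$ as soon as $\kappa(P)>1+\sqrt2$.

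\section{Correlation complexity of one copy of a distribution}\label{sec:one}
To prove Theorem~\ref{res:one} we need a matrix of small rank and large psd-rank whose entries are all close to $1$. We adapt the counting argument of Bri\"et, Dadush and Pokutta \cite{BDP15}, which builds on that of Rothvo\ss{} \cite{Rot13}.

Let $N=2^{m-1}$ and $\ell=4\cdot52^2m$. Choose $u_1,\ldots,u_N$ independently and uniformly from $\{\pm\ell^{-1/2}\}^\ell$. By Hoeffding's inequality, a given pair has $|\langle u_i,u_j\rangle|>1/52$ with probability at most $2e^{-2m}$. By a union bound, we can fix these unit vectors so that $|\langle u_i,u_j\rangle|\leq1/52$ for all $i\neq j$. For a nonempty proper subset $S\subset[N]$, define
\[
M_S(i,j)=1-2\langle u_i,u_j\rangle\qquad(i\in S,\ j\in[N]\setminus S).
\]
The entries of $M_S$ lie in $[\frac{25}{26},\frac{27}{26}]$.

\begin{Lem}\label{lem:count}
For some $S$, $\log\prank(M_S)\geq m/4-O(\log m)$.
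\end{Lem}
\begin{proof}
Let $s=\max_S\prank(M_S)$, so $s\leq N$. We give a short description of each $S$.

Fix $S$, and write $M_S(i,j)=\tr(A_iB_j)$ with $s\times s$ matrices $A_i,B_j\succeq0$. Let $\Sigma=\sum_iA_i$. Replace $A_i$ by $\Sigma^{-1/2}A_i\Sigma^{-1/2}$ and $B_j$ by $\Sigma^{1/2}B_j\Sigma^{1/2}$, with the inverse taken on the support. This is again a factorization of $M_S$, and now $A_i\preceq I$ and $\tr B_j=\sum_iM_S(i,j)\leq2N$.

The vectors $z_j=(1,u_j,B_j)$, for $j\notin S$, lie in a real space of dimension $L=1+\ell+s^2$. By Fact~\ref{fact:basis} there is a set $J\subseteq[N]\setminus S$ with $|J|\leq L$ such that each $z_j$ is a combination of $\{z_l\}_{l\in J}$ with coefficients in $[-1,1]$. For $l\in J$, round the real and imaginary parts of the entries of $B_l$ to multiples of $1/(4Ls^2)$. This gives a Hermitian matrix $\tilde B_l$ with $\|B_l-\tilde B_l\|_1\leq1/(4L)$.

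We claim that $i\in[N]$ belongs to $S$ if and only if there is a matrix $0\preceq A\preceq I$ with
\begin{equation}\label{eq:test}
\big|\tr(A\tilde B_l)-1+2\langle u_i,u_l\rangle\big|\leq\frac1{4L}\qquad\text{for all }l\in J .
\end{equation}
If $i\in S$, take $A=A_i$. Conversely, suppose that $i\notin S$ and that $A$ satisfies \eqref{eq:test}. Consider the linear functional $\varphi(b,u,B)=\tr(AB)-b+2\langle u_i,u\rangle$. For $l\in J$ we have $|\varphi(z_l)|\leq1/(2L)$, and so $|\varphi(z_i)|\leq1/2$. But $\varphi(z_i)=\tr(AB_i)+1\geq1$, a contradiction.

Thus $J$ and the matrices $\tilde B_l$ determine $S$. Each index in $J$, and each of the at most $Ls^2$ rounded numbers, takes $O(m)$ bits. The description therefore has $O(Ls^2m)=O(s^4m^2)$ bits. There are $2^N-2$ sets $S$, so $s^4m^2=\Omega(2^m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{res:one}]
Take $S$ from Lemma~\ref{lem:count}. For $i\in S$, $j\notin S$ and $x,y\in\{-1,1\}$, let
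\[
P\big((i,x),(j,y)\big)=\frac{1-2xy\langle u_i,u_j\rangle}{4|S|(N-|S|)} .
\]
This is a distribution with uniform marginals, on alphabets of size at most $2^m$. Hence $\kappa(P)\leq27/25=1.08$. Its rank is at most $\ell+1$. A positive multiple of $M_S$ is a submatrix of $P$, so \eqref{eq:jswz} gives $\Q(P)\geq m/4-O(\log m)$. Theorem~\ref{res:many} gives $\Q(P^{\otimes n})\leq m+O(n\log m)$.

For the last statement, fix an integer $e\geq1$ with $10^{1/e}\leq1+\gamma$, and let $q_l=\Q(P^{\otimes t^l})$. For large $m$ we have $m/5\leq q_0\leq q_1\leq\cdots\leq q_e\leq2m$. Hence $q_{l+1}\leq10^{1/e}q_l$ for some $l<e$, and we take $P'=P^{\otimes t^l}$.
\end{proof}

\section{Correlation complexity of approximating a state}\label{sec:approx}
We now prove Theorems~\ref{res:approx} and~\ref{res:pure}. In \cite{DSPC13}, approximate purifications are built from polynomials in $\rho$. We use the same idea, but we first divide $\rho$ by a product state that dominates it. This step removes the dependence on the spectrum and on the dimension.

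\begin{Lem}\label{lem:dominate}
Let $\rho$ be a bipartite state with $\osr(\rho)=r$. There is a state $\sigma_1$ on $\h_1$ such that $\rho\preceq r\cdot\sigma_1\otimes\rho_2$.
\end{Lem}
\begin{proof}
The first local space of $\rho$ is closed under adjoints, so its Hermitian elements form a real space of dimension $r$. Apply Fact~\ref{fact:basis} to the trace-norm unit ball of this space. We obtain a basis $A_1,\ldots,A_r$ with $\|A_i\|_1\leq1$ whose coordinate functionals have norm at most $1$. By the Hahn--Banach theorem, these functionals have the form $X\mapsto\tr(Y_iX)$ with $Y_i$ Hermitian and $\|Y_i\|\leq1$. Therefore
\[
\rho=\sum_{i=1}^rA_i\otimes B_i,\qquad B_i=\tr_{\h_1}\big((Y_i\otimes I)\rho\big).
\]
Since $I\pm Y_i\succeq0$, we have $\rho_2\pm B_i\succeq0$. Let $A_i^+$ and $A_i^-$ be the positive and negative parts of $A_i$. Then
\[
|A_i|\otimes\rho_2-A_i\otimes B_i=A_i^+\otimes(\rho_2-B_i)+A_i^-\otimes(\rho_2+B_i)\succeq0 .
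\]
So $\rho\preceq(\sum_i|A_i|)\otimes\rho_2$. The operator $\sum_i|A_i|$ has trace at most $r$, and we take $\sigma_1$ to be its normalization.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{res:approx}]
If $r=1$, then $\rho$ is a product state and $\Q(\rho)=0$. Assume $r\geq2$, and take $\sigma_1$ from Lemma~\ref{lem:dominate}. Restrict the two spaces to the supports of $\sigma_1$ and $\rho_2$. Let $G=(\sigma_1\otimes\rho_2)^{1/2}$ and $K=G^{-1}\rho\,G^{-1}$. Then $\|G\|_2=1$, $0\preceq K\preceq rI$ and $\osr(K)=r$.

Let $D=\lceil\sqrt{r/\epsilon}\,\rceil$, take $q$ from Fact~\ref{fact:sqrt}, and define
\[
M=G\sqrt K,\qquad M'=\sqrt r\,G\,q(K/r).
\]
We have $MM^\dag=\rho$, so $\|M\|_2=1$. Moreover,
\[
\|M-M'\|_2\leq\|G\|_2\cdot\big\|\sqrt K-\sqrt r\,q(K/r)\big\|\leq\sqrt r/D\leq\sqrt\epsilon .
\]
Hence $M'\neq0$, and the unit vector $M$ is within $\sqrt\epsilon$ of the line through $M'$. This means that $|\tr(M^\dag M')|\geq\sqrt{1-\epsilon}\,\|M'\|_2$. By Fact~\ref{fact:fid}, the state $\rho'=M'M'^\dag/\|M'\|_2^2$ satisfies $\F(\rho,\rho')\geq1-\epsilon$. Since $\osr(M')\leq1+r+\cdots+r^D\leq r^{D+1}$, Lemma~\ref{lem:seed} gives
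\[
\Q(\rho')\leq\lceil(D+1)\log r\rceil\leq\big(\sqrt{r/\epsilon}+3\big)\log r .
\]

The lower bound in terms of $s$ is \eqref{eq:rankbound}, applied to an optimal approximation of $\rho$. For the upper bound, let $\tau$ be a state with $\osr(\tau)=s$ and $\F(\rho,\tau)\geq1-\epsilon$. Apply the first part to $\tau$ to obtain $\tau'$. By Fact~\ref{fact:fid}, $\sqrt{1-\F(\rho,\tau')}\leq2\sqrt\epsilon$.
\end{proof}

We end with pure states, where no polynomial approximation is needed.
\begin{proof}[Proof of Theorem~\ref{res:pure}]
Let $\mu$ be the minimum in the statement, and let $\ket T$ attain it. Since $2\epsilon-\epsilon^2<1$, $\ket T$ is nonzero. Its normalization $\ket\phi$ satisfies $1-|\qip\psi\phi|^2\leq\|\ket\psi-\ket T\|^2$, so $|\qip\psi\phi|\geq1-\epsilon$. Party $j$ can store its share of $\ket\phi$ in $\lceil\log r_j(\ket T)\rceil$ qubits. Thus $\qcorr_\epsilon(\psi)\leq\qcorr^{pure}_\epsilon(\psi)\leq\mu$.

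Conversely, suppose that a seed with $q_j$ qubits at party $j$ generates a state $\rho'$ with $\F(\psi,\rho')\geq1-\epsilon$. Expand the seed into pure states, and each local operation into Kraus operators. This writes $\rho'=\sum_lp_l\ket{\phi_l}\bra{\phi_l}$, where $(p_l)$ is a probability vector and each unit vector $\ket{\phi_l}$ is the image of a pure seed under a product operator. In particular $r_j(\ket{\phi_l})\leq2^{q_j}$ for all $j$ and $l$. Now
\[
\sum_lp_l|\qip\psi{\phi_l}|^2=\F(\psi,\rho')^2\geq(1-\epsilon)^2,
\]
so $|\qip\psi{\phi_l}|\geq1-\epsilon$ for some $l$. The vector $\ket T=\qip{\phi_l}\psi\,\ket{\phi_l}$ then satisfies $\|\ket\psi-\ket T\|^2\leq2\epsilon-\epsilon^2$. Hence $\mu\leq\sum_jq_j$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BDP15}
Jop Bri\"et, Daniel Dadush, and Sebastian Pokutta.
\newblock On the existence of 0/1 polytopes with high semidefinite extension complexity.
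\newblock {\em Mathematical Programming}, 153(1):179--199, 2015.

\bibitem{DKN20}
Gemma De las Cuevas, Andreas Klingler, and Tim Netzer.
\newblock Approximate tensor decompositions: disappearance of many separations.
\newblock arXiv:2004.10219, 2020.

\bibitem{DSPC13}
Gemma De las Cuevas, Norbert Schuch, David P\'erez-Garc\'ia, and J.~Ignacio Cirac.
\newblock Purifications of multipartite states: limitations and constructive methods.
\newblock arXiv:1308.1914, 2013.

\bibitem{GPT13}
Jo\~ao Gouveia, Pablo A. Parrilo, and Rekha R. Thomas.
\newblock Lifts of convex sets and cone factorizations.
\newblock {\em Mathematics of Operations Research}, 38(2):248--264, 2013.

\bibitem{JSWZ12}
Rahul Jain, Yaoyun Shi, Zhaohui Wei, and Shengyu Zhang.
\newblock Correlation/communication complexity of generating bipartite states.
\newblock arXiv:1203.1153, 2012.

\bibitem{JWYZ14}
Rahul Jain, Zhaohui Wei, Penghui Yao, and Shengyu Zhang.
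\newblock Multipartite quantum correlation and communication complexities.
\newblock arXiv:1405.6015, 2014.

\bibitem{KG26}
Artus Krohn-Grimberghe.
\newblock The entanglement of purification is not additive.
\newblock arXiv:2609.29539, 2026.

\bibitem{LWW14}
Troy Lee, Zhaohui Wei, and Ronald de~Wolf.
\newblock Some upper and lower bounds on PSD-rank.
\newblock arXiv:1407.4308, 2014.

\bibitem{NK26}
Amir-Reza Negari and Zahra Baghali Khanian.
\newblock R\'enyi entanglement of purification is non-additive.
\newblock arXiv:2608.28897, 2026.

\bibitem{Put93}
Mihai Putinar.
\newblock Positive polynomials on compact semi-algebraic sets.
\newblock {\em Indiana University Mathematics Journal}, 42(3):969--984, 1993.

\bibitem{Rot13}
Thomas Rothvo\ss.
\newblock Some 0/1 polytopes need exponential size extended formulations.
\newblock {\em Mathematical Programming}, 142:255--268, 2013.

\bibitem{Shi17}
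Yaroslav Shitov.
\newblock The complexity of positive semidefinite matrix factorization.
\newblock {\em SIAM Journal on Optimization}, 27(3):1898--1909, 2017.

\bibitem{YC18}
Qiuling Yue and Eric Chitambar.
\newblock The zero-error entanglement cost is highly non-additive.
\newblock arXiv:1808.10516, 2018.

\bibitem{Zha12}
Shengyu Zhang.
\newblock Quantum strategic game theory.
\newblock In {\em Proceedings of the 3rd Innovations in Theoretical Computer Science}, pages 39--59, 2012.

\end{thebibliography}

\end{document}
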